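\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\dive}{div}

\title{Ergodic Mean Field Games up to the Sobolev critical exponent:\\ a short proof of the existence of minimizing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cirant, Cosenza and Verzini proved that viscous ergodic Mean Field Games with Neumann conditions and local coupling have classical solutions which minimize the energy, globally or locally, as long as the growth of the coupling is at most Sobolev critical. We give a short proof of their theorem. We truncate the coupling, and one interpolation inequality, valid in all regimes, shows that the truncation is inactive. In the Sobolev critical case, two of the three smallness assumptions turn out to be unnecessary.
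\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35J50, 35B33, 35B45}

\section{Introduction}

This note concerns the ergodic Mean Field Games system
\begin{equation}\label{e:sys}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=f(x,m) & \text{in }\Omega\\
-\Delta m-\dive(m\nabla H(\nabla u))=0 & \text{in }\Omega\\
\partial_n u=0,\quad \partial_n m+m\nabla H(\nabla u)\cdot n=0 & \text{on }\partial\Omega\\
\int_\Omega m=1,\qquad\int_\Omega u=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded $C^3$ domain, normalized by $|\Omega|=1$. The Hamiltonian $H\in C^1(\R^N)$ is convex, and
\begin{equation}\label{e:H}
C_H^{-1}|\xi|^\gamma-K_H\le H(\xi)\le C_H|\xi|^\gamma+K_H,\qquad
|\nabla H(\xi)|\le C_H|\xi|^{\gamma-1}+K_H,
\end{equation}
with $\gamma>1$, $C_H>1$, $K_H>0$. The coupling $f$ is locally Lipschitz on $\R^N\times[0,\infty)$, and
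\begin{equation}\label{e:f}
|f(x,m)|\le C_f\,m^{q-1}+K_f,
\end{equation}
with $q>1$ and $C_f,K_f>0$. No monotonicity is required of $f$.

\medskip

Such systems go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. They describe equilibria of a large population of agents who pay a long-time average cost and are reflected at $\partial\Omega$. Formally, \eqref{e:sys} is the optimality system of the energy
\[
\Ecal(m,w):=\int_\Omega mL\Big(-\frac wm\Big)+F(x,m)\,dx,\qquad F(x,m):=\int_0^mf(x,t)\,dt,
\]
where $L$ is the Legendre transform of $H$. The energy is defined on the convex set $\Kcal$ of pairs $(m,w)\in W^{1,r}(\Omega)\times L^1(\Omega;\R^N)$, with $\frac1r:=\frac1{\gamma'}+\frac1{\gamma q}$, such that $m\ge0$ and
\begin{equation}\label{e:constraint}
\int_\Omega m=1,\qquad
\int_\Omega\nabla m\cdot\nabla\phi=\int_\Omega w\cdot\nabla\phi\quad\text{for all }\phi\in C^\infty(\overline\Omega).
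\end{equation}
Its behavior changes at two exponents found in \cite{C16}, called mass critical and Sobolev critical:
\[
\bar q=1+\frac{\gamma'}N,\qquad\qquad
q_c=\begin{cases}1+\frac{\gamma'}{N-\gamma'}&\text{if }\gamma'<N\\ +\infty&\text{if }\gamma'\ge N.\end{cases}
\]

Global minimizers for $q<\bar q$ are constructed in \cite{CC}, and the Neumann problem with $\gamma'>N$ is studied in \cite{MS}. On the torus, solutions for $\bar q\le q<q_c$ and small $C_f$ were obtained in \cite{C16} by a fixed point argument. The whole range $q\le q_c$ was reached by Cirant, Cosenza and Verzini \cite[Theorem 1.1]{CCV}. Our purpose is to give a simpler proof of their result, in the following slightly stronger form.

\begin{theorem}\label{th:main}
Let \eqref{e:H} and \eqref{e:f} be in force. There are positive constants $C_{\bar q}$, $C_q$, $C_{crit}$ such that \eqref{e:sys} has a solution $(u,\lambda,m)$, with $m>0$ on $\overline\Omega$, in each of the following cases:
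\begin{enumerate}
\item $1<q<\bar q$;
\item $q=\bar q$ and $C_f\le C_{\bar q}$;
\item $\bar q<q<q_c$ and $C_f\le C_q$;
\item $q=q_c$ and $C_f\le C_{crit}$.
\end{enumerate}
In cases 1 and 2, the pair $(m,-m\nabla H(\nabla u))$ minimizes $\Ecal$ over $\Kcal$. In cases 3 and 4, it minimizes $\Ecal$ over $\Kcal\cap\{\norm m_q^q<\bar\alpha\}$ for some $\bar\alpha>1$.
\end{theorem}

Solutions are understood as in \cite{CCV}: $u\in C^{2,\theta}(\overline\Omega)$ for all $\theta\in(0,1)$, $m\in W^{1,s}(\Omega)$ for all $s<\infty$, and the equation for $m$ holds weakly. The three constants depend only on $\Omega,\gamma,q,C_H$ and, in cases 3 and 4, on $K_f,K_H$. The explicit ranges of $C_f$ given in \cite{CCV} for cases 2 and 3 are covered (Remark \ref{rem:constants}). In case 4, \cite{CCV} requires $K_f$ and $K_H$ to be small as well. That statement follows from ours by taking $K_f=K_H=1$ and the threshold $\min\{1,C_{crit}\}$. Convexity of $H$ is used tacitly in \cite{CCV}, and cannot be omitted (Remark \ref{rem:convex}).

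\medskip

The proof in \cite{CCV}, which is the only one we know of, mollifies the coupling and solves the resulting nonlocal system by convex duality. The densities are then bounded by a blow-up analysis, in the interior and at the boundary. When $q=q_c$, this has to be preceded by endpoint estimates for both equations, one of them obtained through the Leray--Schauder theorem. A limit in the system and a $\Gamma$-convergence argument conclude the proof. Later works on neighboring problems, in the whole space \cite{CKWZ,KTZ} or with critical defocusing coupling on the torus \cite{K}, rest on maximal regularity for Hamilton--Jacobi equations near or at the critical integrability exponent $N/\gamma'$.

We need none of these tools. Our starting point is the case $H(\xi)=|\xi|^2$, in which $\phi=\sqrt m$ solves $-\Delta\phi+f(x,\phi^2)\phi=\lambda\phi$. For such equations it is customary to truncate the nonlinearity and to absorb it in a high Lebesgue norm, using smallness at the critical exponent, in the spirit of \cite{BK}. We do the same for the system, replacing $f(x,m)$ by $f(x,\min\{m,k\})$. The Hamilton--Jacobi equation then has a bounded right-hand side, and one integration by parts shows that minimizers are solutions. Next, for one large exponent $p$, the ratio $Y=(\norm m_\infty/\norm m_q)^q$ satisfies
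\[
Y^{\frac{\gamma'}N-\frac1p}\le C_1+C_*\,C_f\,\norm m_q^{q-1}\,Y^{\frac1{q'}-\frac1p}
\]
with constants independent of $k$. Since $q\le q_c$ means precisely $1/q'\le\gamma'/N$, this bounds $m$ if $q<q_c$, and also if $q=q_c$ and $C_f$ is small. Hence a single large $k$ gives the desired solution, and no limit of solutions is taken.

Several ingredients are borrowed. Local minimizers are located inside a ball of $L^q$ as in \cite{CCV}, which follows \cite{PV,NTV}. Proposition \ref{prop:GN} and the linearization of the energy at a minimizer come from \cite{C16,CC}, and Lemma \ref{lem:verif} is the usual verification argument of optimal control. Proposition \ref{prop:bernstein} is an instance of the integral Bernstein method of Lions \cite{L85}; see \cite{GP,CGL} for recent versions with Neumann conditions. It is easy here because $p$ may be as large as we like. All of these are proved below. Beyond basic functional analysis, we only quote Sobolev-type inequalities and the classical linear theory recalled in Theorem \ref{th:linear}.

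\bigskip

\textbf{Notations.} We write $\norm\cdot_s$ and $\norm\cdot_{1,s}$ for the norms of $L^s(\Omega)$ and $W^{1,s}(\Omega)$, and $s'=s/(s-1)$. Integrals without a domain are over $\Omega$. The letter $C$ stands for constants that depend at most on $\Omega,\gamma,C_H,K_H$ and on the Lebesgue exponents involved. We always assume $1<q\le q_c$, and we set $\sigma:=\gamma'q'/N$. Then $\sigma\ge1$, with equality exactly when $q=q_c$. Moreover $\sigma>q$ if $q<\bar q$, and $\sigma=q$ if $q=\bar q$.

\section{Preliminaries}

\subsection{The Lagrangian}

Let $L(\eta)=\sup_\xi[\eta\cdot\xi-H(\xi)]$. By \eqref{e:H}, there is $C_L=C_L(\gamma,C_H)>0$ such that $L(\eta)\ge C_L|\eta|^{\gamma'}-K_H$, and $L(0)\le K_H$. For $m\ge0$ and $w\in\R^N$ we have
\begin{equation}\label{e:mL}
mL\Big(-\frac wm\Big)=\sup_{\xi\in\R^N}\big[-w\cdot\xi-mH(\xi)\big].
\end{equation}
At $m=0$ this is the definition of the left-hand side, which is then $0$ if $w=0$ and $+\infty$ otherwise. We use the same convention for $|w|^{\gamma'}/m^{\gamma'-1}$, and we set
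\[
\Tcal(m,w):=\int mL\Big(-\frac wm\Big),\qquad E(m,w):=\int\frac{|w|^{\gamma'}}{m^{\gamma'-1}} .
\]
Thus
\begin{equation}\label{e:T}
\Tcal\ge C_LE-K_H\quad\text{on }\Kcal,\qquad\qquad \Tcal(1,0)\le K_H .
\end{equation}
The function \eqref{e:mL} is convex, lower semicontinuous, and at least $-K_Hm$. So $\Tcal$ is convex and, by Fatou's lemma, lower semicontinuous in $L^1\times L^1$. It is therefore weakly lower semicontinuous.

\begin{remark}\label{rem:convex}
Convexity of $H$ enters \cite{CCV} through Proposition 2.2 there, which says that $H$ is the Legendre transform of $L$. Without it the theorem is false. Take $\Omega=(0,1)$, $f=0$ and $H(\xi)=\xi^2+\xi+\chi(\xi)$, where $0\le\chi\in C_c^\infty(-\frac14,\frac14)$ and $\chi'(0)=-1$. In any solution, $u'$ solves an autonomous first order equation and vanishes at both endpoints. Hence $u=0$, $m=1$, and the energy is $L(0)=\frac14$. But the pair $(m,m')$, with $m$ proportional to $e^{-x}$, has energy $L(1)\le0$.
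\end{remark}

\subsection{Fokker--Planck equations}

We begin with the results that we take from the literature. Let
\[
X_s:=\Big\{u\in W^{2,s}(\Omega):\ \partial_nu=0\text{ on }\partial\Omega,\ \int u=0\Big\}.
\]

\begin{theorem}\label{th:linear}
Let $1<s<\infty$ and $0<\theta<1$.
\begin{enumerate}
\item[(a)] The map $(u,\lambda)\mapsto-\Delta u+\lambda$ is an isomorphism from $X_s\times\R$ onto $L^s(\Omega)$. If $u\in X_s$ and $\Delta u\in C^{0,\theta}(\overline\Omega)$, then $u\in C^{2,\theta}(\overline\Omega)$.
\item[(b)] For $w\in L^s(\Omega;\R^N)$, exactly one $m\in W^{1,s}(\Omega)$ satisfies \eqref{e:constraint}, and $\norm m_{1,s}\le C(1+\norm w_s)$.
\item[(c)] For $b\in L^\infty(\Omega;\R^N)$, exactly one $\mu\in W^{1,2}(\Omega)$ satisfies $\int\mu=1$ and
\begin{equation}\label{e:fp}
\int(\nabla\mu+\mu b)\cdot\nabla\phi=0\quad\text{for all }\phi\in W^{1,2}(\Omega),
\end{equation}
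and $\mu$ is bounded below by a positive constant.
\end{enumerate}
\end{theorem}

For (a) see \cite{ADN}, for (b) see \cite{SS}, and for (c) see \cite[Section II.4]{B}. We also use the Gagliardo--Nirenberg inequality \cite{N}:
\begin{equation}\label{e:GN}
\norm m_t\le C\norm m_{1,s}^\theta\norm m_\tau^{1-\theta},\qquad
\frac1t=\theta\Big(\frac1s-\frac1N\Big)+\frac{1-\theta}\tau,
\end{equation}
where $1\le\tau<t\le\infty$, $1<s<\infty$ and $0<\theta\le1$, with $\theta<1$ if $s\ge N$.

\begin{corollary}\label{cor:fp}
For $b\in L^\infty(\Omega;\R^N)$, the function $\mu$ in (c) is the only one such that $(\mu,-\mu b)\in\Kcal$. It belongs to $W^{1,s}(\Omega)$ for all $s<\infty$, and it is positive on $\overline\Omega$.
\end{corollary}

\begin{proof}
Let $m\in W^{1,s_0}(\Omega)$, $s_0>1$, satisfy \eqref{e:constraint} with $w=-mb$. If $m\in L^s$ with $s_0\le s<\infty$, then $m\in W^{1,s}$, by existence in $W^{1,s}$ and uniqueness in $W^{1,s_0}$ in (b). Alternating this with the Sobolev embedding, we get $m\in W^{1,s}$ for all $s<\infty$. The claims now follow from (c).
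\end{proof}

The next estimates hold for all competitors of finite energy.

\begin{proposition}\label{prop:GN}
There is $C_G=C_G(\Omega,\gamma,q)\ge1$ such that, if $(m,w)\in\Kcal$ and $E=E(m,w)$ is finite,
\begin{equation}\label{e:GNK}
\norm w_r\le E^{1/\gamma'}\norm m_q^{1/\gamma},\qquad\qquad \norm m_q^\sigma\le C_G(1+E).
\end{equation}
\end{proposition}

\begin{proof}
We have $1-\frac1r=\frac1{\gamma q'}>0$ and $\frac1r-\frac1q=\frac1{N\sigma}\le\frac1N$, so $r>1$ and $W^{1,r}\subset L^q$. The first bound is H\"older's inequality for $|w|=(|w|^{\gamma'}m^{1-\gamma'})^{1/\gamma'}m^{1/\gamma}$. Now use \eqref{e:GN} with $(t,s,\tau)=(q,r,1)$, for which $\frac1\theta=\frac\sigma{\gamma'}+\frac1\gamma\ge1$. Together with Theorem \ref{th:linear}(b) and $\norm m_q\ge\norm m_1=1$, it gives
\[
\norm m_q^{\frac\sigma{\gamma'}+\frac1\gamma}\le C\norm m_{1,r}\le C(1+\norm w_r)\le C\big(1+E^{\frac1{\gamma'}}\big)\norm m_q^{\frac1\gamma}.
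\]
This is the second bound.
\end{proof}

\subsection{Hamilton--Jacobi equations}

We need one gradient estimate. What matters is that it is linear in the right-hand side.

\begin{proposition}\label{prop:bernstein}
Let $p>N$ be large enough, in terms of $N,\gamma,C_H,K_H$. If $u\in X_p$ and $h:=-\Delta u+H(\nabla u)$, then
\[
\big\||\nabla u|^\gamma\big\|_p\le C(1+\norm h_p).
\]
\end{proposition}

\begin{proof}
Both sides are continuous on $X_p$, because $X_p$ embeds in $C^1(\overline\Omega)$. Approximating $\Delta u$ in $L^p$ by smooth functions of zero mean and using Theorem \ref{th:linear}(a), we may assume $u\in C^2(\overline\Omega)\cap C^\infty(\Omega)$. Let $v:=(1+|\nabla u|^2)^{1/2}$, so that $v\nabla v=D^2u\nabla u$ and $|\nabla v|\le|D^2u|$. By \eqref{e:H} and $H(\nabla u)=\Delta u+h$, there is $c=c(N,\gamma,C_H,K_H)$ such that
\begin{equation}\label{e:c}
v|\nabla H(\nabla u)|\le cv^\gamma,\qquad\qquad v^{2\gamma}\le c\,(|D^2u|^2+h^2+1).
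\end{equation}
We take $p$ so large that $a:=\gamma(p-2)\ge c^3$, and we consider the vector field
\[
Z:=v^a\,(D^2u\nabla u+h\nabla u)\in C(\overline\Omega)\cap C^1(\Omega).
\]
Since $\nabla(\Delta u+h)\cdot\nabla u=v\nabla H(\nabla u)\cdot\nabla v$, its divergence is the bounded function
\[
\dive Z=v^a\Big(|D^2u|^2+a|\nabla v|^2+v\nabla H(\nabla u)\cdot\nabla v+h\Delta u+ah\,\frac{\nabla u}v\cdot\nabla v\Big).
\]
On $\partial\Omega$ the vector $\nabla u$ is tangent. Differentiating $\nabla u\cdot n=0$ along it gives $|D^2u\nabla u\cdot n|\le C|\nabla u|^2$. By the trace inequality in $W^{1,1}(\Omega)$,
\[
\int\dive Z=\int_{\partial\Omega}Z\cdot n\le C\int_{\partial\Omega}v^{a+2}\le C\int v^a\big(v^2+v|D^2u|\big).
\]
The last two displays and the first bound in \eqref{e:c} yield
\[
\int v^a\big(|D^2u|^2+a|\nabla v|^2\big)\le\int v^a\Big(cv^\gamma|\nabla v|+C(|h|+v)|D^2u|+Cv^2\Big).
\]
We have $cv^\gamma|\nabla v|\le a|\nabla v|^2+\frac{c^2}{4a}v^{2\gamma}$. Applying Young's inequality to the middle term as well, we find
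\[
\int v^a|D^2u|^2\le\frac{c^2}{2a}\int v^{a+2\gamma}+C\int v^a(h^2+v^2).
\]
By the second bound in \eqref{e:c} and $a\ge c^3$, it follows that
\[
\int v^{a+2\gamma}\le\frac12\int v^{a+2\gamma}+C\int v^a(h^2+v^2).
\]
As $a+2\gamma=\gamma p$, H\"older's inequality gives $\norm{v^\gamma}_p^2\le C(\norm h_p^2+\norm v_p^2)$. The last term is absorbed, because $v\le\varepsilon v^\gamma+C_\varepsilon$ for every $\varepsilon>0$.
\end{proof}

From now on we fix one exponent $p>\max\{N,q'\}$ for which Proposition \ref{prop:bernstein} holds. Given $g\in L^\infty(\Omega)$, we consider the ergodic problem
\begin{equation}\label{e:hj}
-\Delta u+H(\nabla u)+\lambda=g\quad\text{a.e. in }\Omega,\qquad(u,\lambda)\in X_p\times\R,
\end{equation}
and the functional $J_g(m,w):=\Tcal(m,w)+\int gm$.

\begin{lemma}\label{lem:verif}
Let $(u,\lambda)$ solve \eqref{e:hj}, let $b=\nabla H(\nabla u)$, and let $\mu$ be given by Corollary \ref{cor:fp}. Then $(\mu,-\mu b)$ is the unique minimizer of $J_g$ on $\Kcal$, and
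\begin{equation}\label{e:lambda}
-K_H+\int g\mu\le\lambda\le K_H+\int g .
\end{equation}
\end{lemma}

\begin{proof}
Let $(m,w)\in\Kcal$. Since $u\in C^1(\overline\Omega)$ and $\Delta u$ is bounded, Green's formula and \eqref{e:constraint} give, by density, $-\int m\Delta u=\int\nabla m\cdot\nabla u=\int w\cdot\nabla u$. Hence
\[
J_g(m,w)=\lambda+\int\Big[mL\Big(-\frac wm\Big)+w\cdot\nabla u+mH(\nabla u)\Big].
\]
By \eqref{e:mL} the bracket is nonnegative. It vanishes exactly when $\nabla u$ maximizes the concave function $\xi\mapsto-w\cdot\xi-mH(\xi)$, that is, when $w=-mb$. By Corollary \ref{cor:fp}, the minimum of $J_g$ is $\lambda$ and is attained only at $(\mu,-\mu b)$. Finally, \eqref{e:lambda} follows from $J_g(\mu,-\mu b)=\lambda\le J_g(1,0)$ and \eqref{e:T}.
\end{proof}

The solvability of \eqref{e:hj} is classical. For completeness, we deduce it by the continuity method.

\begin{proposition}\label{prop:hj}
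Problem \eqref{e:hj} has a solution for every $g\in L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
The embedding $X_p\subset C^1(\overline\Omega)$ is compact. So $\Phi(u,\lambda):=-\Delta u+H(\nabla u)+\lambda$ is a $C^1$ map from $X_p\times\R$ to $L^p(\Omega)$, and its differential
\[
(\phi,\kappa)\mapsto-\Delta\phi+b\cdot\nabla\phi+\kappa,\qquad b=\nabla H(\nabla u),
\]
is a compact perturbation of the isomorphism in Theorem \ref{th:linear}(a). Let $(\phi,\kappa)$ be in its kernel, and let $\mu$ be as in \eqref{e:fp}. Testing with $\mu$ gives $\kappa=0$. Testing with $\mu\phi$ then gives
\[
\int\mu|\nabla\phi|^2=-\int(\nabla\mu+\mu b)\cdot\nabla(\phi^2/2)=0,
\]
so $\phi=0$. By the Fredholm alternative and the inverse function theorem, the range of $\Phi$ is open.

The set $S$ of those $t\in[0,1]$ for which $tg$ is in this range is thus open, and it contains $0$ because $\Phi(0,-H(0))=0$. If $\Phi(u,\lambda)=tg$, then $|\lambda|\le K_H+\norm g_\infty$ by \eqref{e:lambda}. By Proposition \ref{prop:bernstein}, $H(\nabla u)$ and hence $\Delta u$ are bounded in $L^p$, uniformly in $t$. These solutions are therefore bounded in $X_p\times\R$ and precompact in $C^1(\overline\Omega)\times\R$. It follows that $S$ is closed, and $1\in S$.
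\end{proof}

\section{Existence of a solution}

We now prove Theorem \ref{th:main}. We truncate the coupling, minimize the truncated energy, check that minimizers solve the truncated system, and bound them independently of the truncation level.

\subsection{Truncation}

For $1\le k\le\infty$ and $(m,w)\in\Kcal$, let
\[
f_k(x,t):=f(x,\min\{t,k\}),\quad F_k(x,m):=\int_0^mf_k(x,t)\,dt,\quad \Ecal_k(m,w):=\Tcal(m,w)+\int F_k(x,m).
\]
Thus $\Ecal_\infty=\Ecal$. For finite $k$, the function $f_k$ is bounded and continuous. Every $f_k$ satisfies \eqref{e:f}, so
\begin{equation}\label{e:Fk}
|F_k(x,m)|\le\frac{C_f}q\,m^q+K_f\,m .
\end{equation}

\subsection{Minimization of the truncated functional}

Set $K:=C_L+2K_H+2K_f$. By \eqref{e:T}, \eqref{e:GNK} and \eqref{e:Fk}, for $1\le k\le\infty$ and $(m,w)\in\Kcal$,
\begin{equation}\label{e:barrier}
\Ecal_k(m,w)-\Ecal_k(1,0)\ge\psi(\norm m_q),\qquad\text{where }\ \psi(t):=\frac{C_L}{C_G}\,t^\sigma-\frac{C_f}q(1+t^q)-K .
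\end{equation}
We fix a radius $R>1$ with $\psi(R)>0$, as follows.
\begin{itemize}
\item If $q<\bar q$, or if $q=\bar q$ and $C_f<qC_L/C_G$, then $\psi(t)\to+\infty$ as $t\to\infty$. We choose $R>1$ so that $\psi>0$ on $[R,\infty)$.
\item If $\bar q<q\le q_c$, we let $R:=(2KC_G/C_L)^{1/\sigma}$, which does not depend on $C_f$, and we assume $C_f<qK/(1+R^q)$.
\end{itemize}
These restrictions on $C_f$ are in force from now on. Let $B:=\{(m,w)\in\Kcal:\norm m_q\le R\}$.

\begin{lemma}\label{lem:min}
For $1\le k<\infty$, $\Ecal_k$ has a minimizer $(m_k,w_k)$ on $B$, and $\norm{m_k}_q<R$.
\end{lemma}

\begin{proof}
Along a minimizing sequence $E$ is bounded, by \eqref{e:T} and \eqref{e:Fk}. By \eqref{e:GNK} and Theorem \ref{th:linear}(b), the sequence is bounded in $W^{1,r}\times L^r$. A subsequence converges weakly in this space, and its densities converge in $L^1$ and almost everywhere. The limit lies in $B$. It is a minimizer, because $\Tcal$ is weakly lower semicontinuous and $m\mapsto\int F_k(x,m)$ is Lipschitz in $L^1$. Since $(1,0)\in B$, \eqref{e:barrier} gives $\psi(\norm{m_k}_q)\le0$, whence $\norm{m_k}_q\ne R$.
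\end{proof}

\begin{remark}\label{rem:constants}
The condition $C_f<qC_L/C_G$ is that of \cite[Lemma 3.1]{CCV}. For $\bar q<q<q_c$, smallness of $C_f$ is only used to ensure that $\Ecal_k>\Ecal_k(1,0)$ on some sphere $\norm m_q=R>1$. The computation in \cite[Theorem 3.4]{CCV} derives this from the integrated form of \eqref{e:Fk}, with no other information on the coupling. So the explicit condition on $C_f$ and the value $\bar\alpha=R^q$ given there may be used in place of ours.
\end{remark}

\subsection{Optimality conditions}

\begin{proposition}\label{prop:opt}
Let $1\le k<\infty$, and let $(u_k,\lambda_k)$ solve \eqref{e:hj} with $g=f_k(\cdot,m_k)\in L^\infty(\Omega)$. Then $w_k=-m_k\nabla H(\nabla u_k)$, $m_k\in W^{1,s}(\Omega)$ for all $s<\infty$, $m_k>0$ on $\overline\Omega$, and
\begin{equation}\label{e:lambdak}
|\lambda_k|\le K_H+K_f+C_fR^q .
\end{equation}
\end{proposition}

\begin{proof}
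Let $(m,w)\in\Kcal$ with $\Tcal(m,w)<\infty$. Since $\norm{m_k}_q<R$, the pair $(1-t)(m_k,w_k)+t(m,w)$ lies in $B$ for small $t>0$. By minimality and the convexity of $\Tcal$,
\[
0\le\Tcal(m,w)-\Tcal(m_k,w_k)+\int\frac{F_k(x,m_k+t(m-m_k))-F_k(x,m_k)}t .
\]
As $t\to0$, the integral tends to $\int g\,(m-m_k)$ by dominated convergence. Hence $(m_k,w_k)$ minimizes $J_g$ on $\Kcal$, and so it is the pair $(\mu,-\mu b)$ of Lemma \ref{lem:verif}. Corollary \ref{cor:fp} gives regularity and positivity. By \eqref{e:f}, both $\int|g|$ and $\int|g|m_k$ are at most $K_f+C_fR^q$, so \eqref{e:lambda} implies \eqref{e:lambdak}.
\end{proof}

\subsection{Removal of the truncation}

The next estimate is the heart of the proof. It covers subcritical and critical growth at once.

\begin{proposition}\label{prop:bound}
There is $C_*=C_*(\Omega,\gamma,q,C_H,K_H)$ with the following property. If $q<q_c$, or if $q=q_c$ and $C_*C_fR^{q-1}<1$, then
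\[
M:=\sup_{1\le k<\infty}\norm{m_k}_\infty<\infty .
\]
\end{proposition}

\begin{proof}
We omit the index $k$ from $m_k,u_k,\lambda_k$, and we set $g=f_k(\cdot,m)$, $s:=\gamma'p>N$ and
\[
Y:=\Big(\frac{\norm m_\infty}{\norm m_q}\Big)^q\in[1,\infty).
\]
Use \eqref{e:GN} with $t=\infty$ and $\tau=q$, for which $\frac{1-\theta}\theta=q\big(\frac1N-\frac1s\big)$. Then use Theorem \ref{th:linear}(b) with $w=-m\nabla H(\nabla u)$, and $\norm m_\infty\ge1$. This gives
\[
Y^{\frac1N-\frac1s}\le C\,\frac{\norm m_{1,s}}{\norm m_\infty}\le C\big(1+\norm{\nabla H(\nabla u)}_s\big).
\]
We raise this to the power $\gamma'$. Since $|\nabla H(\xi)|^{\gamma'}\le C(1+|\xi|^\gamma)$, Proposition \ref{prop:bernstein} yields
\[
Y^{\frac{\gamma'}N-\frac1p}\le C\Big(1+\big\||\nabla u|^\gamma\big\|_p\Big)\le C_*\big(1+\norm{g-\lambda}_p\big),
\]
which defines $C_*$. On the other hand $(q-1)p>q$, because $p>q'$, and so
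\[
\norm{m^{q-1}}_p\le\norm m_\infty^{q-1-\frac qp}\norm m_q^{\frac qp}=\norm m_q^{q-1}\,Y^{\frac1{q'}-\frac1p}.
\]
By \eqref{e:f} and \eqref{e:lambdak}, with $C_1:=C_*(1+K_H+2K_f+C_fR^q)$, we obtain
\[
Y^{\frac{\gamma'}N-\frac1p}\le C_1+C_*C_fR^{q-1}\,Y^{\frac1{q'}-\frac1p}.
\]
Both exponents are positive. If $q<q_c$, the one on the left is larger. If $q=q_c$, they are equal and the coefficient on the right is less than $1$. In either case $Y$ is bounded independently of $k$, and so is $\norm m_\infty\le RY^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose positive constants
\[
C_{\bar q}<\frac{qC_L}{C_G},\qquad C_q<\frac{qK}{1+R^q},\qquad C_{crit}<\min\Big\{\frac{qK}{1+R^q},\ \frac1{C_*R^{q-1}}\Big\},
\]
so that the results of this section apply in all four cases. Let $M\ge1$ be given by Proposition \ref{prop:bound}. We show that $(u,\lambda,m,w):=(u_M,\lambda_M,m_M,w_M)$ has the required properties.

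Since $m\le M$, we have $f_M(x,m)=f(x,m)$. By Proposition \ref{prop:opt}, $(u,\lambda,m)$ satisfies \eqref{e:sys}, $w=-m\nabla H(\nabla u)$, and $m$ is positive and belongs to every $W^{1,s}(\Omega)$. In particular $f(\cdot,m)\in C^{0,\theta}(\overline\Omega)$ for all $\theta\in(0,1)$. As $p>N$, the function $\Delta u=H(\nabla u)+\lambda-f(\cdot,m)$ is H\"older continuous, so $u\in C^2(\overline\Omega)$ by Theorem \ref{th:linear}(a). Then $H(\nabla u)$ is Lipschitz, and the same theorem gives $u\in C^{2,\theta}(\overline\Omega)$ for all $\theta\in(0,1)$.

It remains to prove minimality. For finite $k\ge M$, the functionals $\Ecal$, $\Ecal_M$ and $\Ecal_k$ agree on pairs whose density is at most $M$, in particular on $(m,w)$ and on $(m_k,w_k)$. Hence, for every $(\tilde m,\tilde w)\in B$,
\[
\Ecal(m,w)=\Ecal_M(m,w)\le\Ecal_M(m_k,w_k)=\Ecal_k(m_k,w_k)\le\Ecal_k(\tilde m,\tilde w).
\]
As $k\to\infty$, the right-hand side tends to $\Ecal(\tilde m,\tilde w)$, by \eqref{e:Fk} and dominated convergence. So $(m,w)$ minimizes $\Ecal$ on $B$, and $\norm m_q<R$. This settles cases 3 and 4, with $\bar\alpha=R^q$. In cases 1 and 2, \eqref{e:barrier} gives $\Ecal>\Ecal(1,0)\ge\Ecal(m,w)$ on $\Kcal\setminus B$, so the minimum is global.
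\end{proof}

\end{document}
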